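# Unary automatic structures: a converse to the transitive closure theorem, and the isomorphism problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cain and Ruškuc proved that transitive closure preserves regularity in unary automatic presentations, and described the unary automatic binary relations. We determine exactly which relations are regular in every unary presentation of a structure. We also prove that isomorphism of unary automatic structures is decidable in every finite signature. For binary relations given in the Cain–Ruškuc form, isomorphism is polynomial-time Turing equivalent to isomorphism of finite graphs.

## 1. Introduction

Structures are countable and have finite relational signatures. Identify the word $a^n$ with $n\in\mathbb N=\{0,1,\dots\}$. A relation on $\mathbb N$ is *regular* if a synchronous finite automaton accepts it. A *unary presentation* of a structure $A$ is a surjection from a regular subset of $\mathbb N$ onto $A$ under which equality and the basic relations pull back to regular relations. If one exists, $A$ is *unary automatic*.

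In this paper, a relation on $A$ is *intrinsically regular* if it pulls back to a regular relation under every unary presentation of $A$. We write $\mathrm{MSO}^\infty$ for monadic second-order logic with the quantifier $\exists^\infty$, "there are infinitely many".

### Previous results

**Closure.** The main theorem of Cain and Ruškuc [8, Theorem 4.6] says that the transitive closure of a basic binary relation is intrinsically regular. More generally, Büchi's theorem implies that every $\mathrm{MSO}^\infty$-definable relation is intrinsically regular (compare [4, 12]). This is the strongest closure result I know of, and I know of no previous converse. For presentations over arbitrary alphabets, intrinsic regularity was studied in [14], and Bárány [2] showed that first-order logic with counting does not capture it.

**Classification.** Cain and Ruškuc [8, Theorem 5.1] also show that the unary automatic binary relations are those obtained by "propagating" a finite relation. They deduce descriptions of quasi-orders, partial orders and tournaments. Earlier descriptions of graphs appear in [4, 12]. None of these says when two descriptions give isomorphic structures.

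For general automatic structures, isomorphism is $\Sigma^1_1$-complete [13], and it is undecidable even for equivalence relations [15]. In the unary case, Liu and Minnes [16] decided it for equivalence relations, linear orders and trees. Locally finite unary automatic graphs are covered by Courcelle's theorem on equational graphs [10]. Blumensath [5] axiomatised every tree-interpretable structure in guarded second-order logic with cardinality quantifiers. That logic is undecidable already on the infinite clique, so this gives no isomorphism test. I know of no earlier test for all unary automatic graphs or partial orders.

### New results

**Theorem A.** *Let $A$ be unary automatic and let $R$ be a relation on $A$ of any arity. The following are equivalent.*

1. *$R$ is intrinsically regular.*
2. *$R$ is $\mathrm{MSO}^\infty$-definable in $A$ with finitely many elements as parameters.*
3. *$R$ is defined, with finitely many elements as parameters, by a formula $\exists X_1\dots\exists X_m\,\psi$. Here $\psi$ uses only first-order logic, $\exists^\infty$, and the transitive closure of a single binary relation that is first-order definable in $(A,X_1,\dots,X_m)$.*

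*Given a unary presentation of $(A,R)$, it is decidable whether these conditions hold.*

The implications (3)⇒(2)⇒(1) are the known ones, and they contain the Cain–Ruškuc theorem. The converse and the decidability are new. Invariance under automorphisms does not suffice for (1). On two disjoint successor rays, "having the same height" is invariant and is regular in some unary presentations, but not in all.

**Theorem B.** *Isomorphism of unary automatic structures is decidable. From a unary presentation of $A$ one can compute an $\mathrm{MSO}^\infty$ sentence whose countable models are exactly the copies of $A$.*

*If two structures on $\mathbb N$ with regular relations are isomorphic, one can compute an isomorphism that, outside a finite set, is affine on each residue class modulo some integer.*

**Theorem C.** *For signatures of arity at most two, isomorphism of propagated structures, given by their finite foundational structures, is polynomial-time Turing equivalent to finite graph isomorphism. It is therefore decidable in quasipolynomial time. If the structures are instead given on $\mathbb N$ by nondeterministic automata, isomorphism is in EXPTIME.*

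Propagation is recalled in Section 6. No complexity bound is claimed for higher arities.

Recovering a decomposition from a guessed colouring is Courcelle's strategy [10]. It has been developed for finite dense graphs in [6, 17]. Section 5 is a quantitative variant of the local-to-global rigidity of quasi-trees proved by de la Salle and Tessera [11].

## 2. Preliminaries

Call the ultimately periodic subsets of $\mathbb N$, including the finite ones, *periodic*. We use three standard facts.

**Büchi's theorem [7].** A relation on $\mathbb N$ is regular if and only if it is MSO-definable in $(\mathbb N,<)$, and the translations are effective. The MSO theory of $(\mathbb N,<)$ is decidable. A satisfiable formula with free set variables has periodic witnesses, which can be computed.

Since $\exists^\infty$ is expressible in $(\mathbb N,<)$, this gives (2)⇒(1) in Theorem A. Transitive closure is MSO-definable, which gives (3)⇒(2).

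**Normalisation** (see [9, Theorem 3.1]). Listing the least representatives in increasing order effectively turns a unary presentation of an infinite structure into a bijective one with domain $\mathbb N$. Theorems A and B are trivial for finite structures, so we work with structures on $\mathbb N$ whose relations are regular.

**Pumping.** Given an automaton for $R\subseteq\mathbb N^k$, choose $D\ge1$ such that the $D$-th power of each letter's Boolean transition matrix is idempotent. The *gaps* of a tuple are its least entry and the differences between successive distinct entries. Suppose two tuples have the same order type, and corresponding gaps are either equal, or both at least $D$ and congruent modulo $D$. Then both tuples lie in $R$ or neither does.

**Lemma 1.** *Let $f$ be a regular partial injection with pumping constant $D$. Then $|f(y)-y|<D$ on its domain, and $f(y+D)=f(y)+D$ for all $y\ge2D$ in its domain.*

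*Proof.* If $|f(y)-y|\ge D$, adding $D$ to the larger entry of $(y,f(y))$ gives a second pair of $f$ sharing a coordinate with the first, which is impossible. For $y\ge 2D$ both entries are therefore at least $D$, and we can pump the first gap. ∎

## 3. Recovering a presentation from a colouring

Fix a structure $A$ on $\mathbb N$ with regular relations. A relation is *available* in $A$ if it is first-order definable in an expansion of $A$ by finitely many periodic sets. Available relations are regular, and finite relations are available.

### Reduction to binary relations

Fix $p\ge1$ and $s_1,\dots,s_k\in\mathbb N$. Let the variable $n_i$ stand for the point $s_i+pn_i$. A condition on the variables is called available if the corresponding relation on points is. In particular, congruence conditions on one variable are available.

Write $i\sim j$ if the condition $n_i=n_j$ is available. This is an equivalence relation. A class is *ordered* if the natural order on $s_i+p\mathbb N$ is available for one, hence every, $i$ in the class. The *pattern* of a tuple $\bar n$ records, for all $i\sim j$, whether $n_i=n_j$ and, if the class is ordered, whether $n_i<n_j$. Having a given pattern is an available condition.

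**Lemma 2.** *If $\rho(n_1,\dots,n_k)$ is available and depends only on the order type of $\bar n$, then it depends only on the pattern of $\bar n$.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Consider the tuples whose minimum is attained exactly on a given set of indices. Replace the minimum by $0$ and apply the induction hypothesis to the remaining variables $n_j-1$. Replacing $s_j$ by $s_j+p$ changes neither $\sim$ nor which classes are ordered. Hence $\rho$ is determined by the pattern together with the set of indices attaining the minimum.

Fix a pattern. Its *blocks* are the maximal sets of indices that it declares equal. A block is *eligible* if its class is unordered or it is the least block of an ordered class. The minimum is always attained on a union of eligible blocks.

Let $x_1,\dots,x_m$ be the values of the eligible blocks, each represented by one of its indices. Any assignment giving distinct values to blocks of the same class extends to a tuple with our pattern. Projecting away the other variables gives an available condition $\rho'(x_1,\dots,x_m)$. On such assignments its truth value is $f(U)$ for some function $f$, where $U$ is the set of $l$ for which $x_l$ is least. We must show that $f$ is constant.

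*Case 1: $f$ is not constant on singletons.* Say $f(\{1\})$ is true and $f(\{2\})$ is false. Fix residues of $x_1,x_2$ modulo $m$. Restrict $x_3,\dots,x_m$ to pairwise distinct residues different from these. Put a quantifier prefix in front of $\rho'$: first $\exists x_l$ for each $l\ge3$ with $f(\{l\})$ false, then $\forall x_l$ for the other $l\ge 3$.

If $x_1<x_2$, the resulting formula is true, because the existential variables can be chosen above $x_1$. If $x_2<x_1$, it is false, because the universal variables can be chosen above $x_2$. Taking the union over all residues of $x_1,x_2$ gives an available condition $\theta(x_1,x_2)$ that agrees with $x_1<x_2$ whenever $x_1\ne x_2$.

If blocks 1 and 2 lie in the same class, it follows that this class is ordered. That is impossible, since both blocks are eligible.

If they lie in different classes, the same choices show that $\theta$ has the constant value $f(\{1,2\})$ on the diagonal. So $\theta$ is $<$ or $\le$. Inclusion between the sets $\{x_1:\theta(x_1,x_2)\}$ defines the order on the values of $x_2$. Then $x_1=x_2$ is available: it says that $x_2$ is the greatest value failing $\theta$, or respectively the least value satisfying it. This contradicts the classes being different.

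*Case 2: $f$ has the same value $c$ on all singletons.* Suppose $U$ is minimal with $f(U)\ne c$. It contains at least two blocks, all in different classes. Restrict its variables to one residue modulo $m$, and the other variables to pairwise distinct other residues. The minimum is now attained on a singleton or on a subset of $U$. Hence the other variables can be chosen to make $\rho'\ne c$ exactly when all variables in $U$ are equal. Projecting, and taking the union over residues, makes an equality between different classes available. This is again a contradiction. ∎

A *link* of period $p\ge 1$ and weight $s'-s$ is a relation $\{(s+pn,s'+pn):n\in\mathbb N\}$. When $s'=s+p$, it is the *successor link* of $s+p\mathbb N$.

**Lemma 3.** *Every available relation is first-order definable from periodic sets, available links, and the natural orders on progressions whose successor links are available.*

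*Proof.* We use induction on the arity $k$. Let $R\subseteq\mathbb N^k$ be available, with pumping constant $D$, and put $p=kD$. Any $k$ residues modulo $p$ leave a cyclic gap of at least $D$. They therefore have representatives $s_i\ge D$ with $|s_i-s_j|\le p-D$.

Put $x_i=s_i+pn_i$. If $n_i<n_j$ then $x_j-x_i\ge D$, and if $n_i=n_j$ then $x_j-x_i=s_j-s_i$. By pumping, $R(\bar x)$ depends only on the order type of $\bar n$. Lemma 2 gives the required definition of $R$ on $\prod_i(s_i+p\mathbb N)$, since an available order has an available successor link.

Finitely many such products cover all tuples whose entries exceed some bound. The remaining tuples lie in finitely many sections obtained by fixing one coordinate, and the induction hypothesis applies to these. ∎

### Frames

A *frame* $\Phi$ is specified by:

- an integer $q\ge1$;
- a *track* $s_a+q\mathbb N$ for each residue $a$ modulo $q$, with $s_a\equiv a$;
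- a partition of the tracks into *bundles*, each declared *chained* or *free*.

The $n$-th *cell* of a bundle consists of the points $s_a+qn$ on its tracks. We regard $\Phi$ as a structure on $\mathbb N$. It has a predicate for each track, a singleton predicate for each point outside the tracks, and two binary relations. The relation $E$ means "in the same cell". The relation $S$ holds from every point of cell $n$ to every point of cell $n+1$ in each chained bundle. Write $S^+$ for its transitive closure.

The partial map

$$s_a+qn\longmapsto s_b+q(n+d)\tag{1}$$

is called *good* if tracks $a,b$ lie in the same bundle and either that bundle is chained or $d=0$. Good maps are first-order definable in $\Phi$. So is each individual point of a chained bundle.

**Proposition 4.** *One can compute a frame $\Phi$ whose relations are available in $A$, such that the basic relations of $A$ are first-order definable in $(\Phi,S^+)$. The definitions can also be computed.*

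*Proof.* Apply Lemma 3 to the basic relations. Collect the finitely many periodic sets and links that occur, including the successor links of the orders. By splitting links, assume they all have the same period $p$, which is also an eventual period of the sets.

Form a graph on the residues modulo $p$ with one weighted edge for each link. Traversing an edge backwards negates its weight. If a walk of weight $w$ starts at residue $r$, then $x\mapsto x+w$ is available on the sufficiently large $x\equiv r$.

Call a component *wound* if it has a closed walk of nonzero weight. Each vertex of a wound component lies on a closed walk of positive weight. Choose one such walk for each of these vertices, and let $q$ be a common multiple of $p$ and their weights. Then $x\mapsto x+q$ is available on each wound residue class.

Split the links to period $q$ and form the corresponding graph on the residues modulo $q$. Its components are the bundles. A bundle is chained if it lies over a wound component. In a free bundle every closed walk has weight zero, so we can choose the starting points so that each edge from $a$ to $b$ has weight $s_b-s_a$. Choose all starting points beyond the initial points of the links and the thresholds of the periodic sets.

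The relations $E$ and $S$ are available. To define them, compose links along walks, correct by multiples of $q$ in chained bundles, and repair finitely many pairs.

Conversely, each of our periodic sets is a union of tracks and outside points. Each link is a good map together with finitely many pairs of definable points. Finally, a successor link gives a cycle of nonzero weight through all residues of its progression. That progression therefore consists of tracks of one chained bundle and finitely many outside points, so its order is first-order definable in $(\Phi,S^+)$.

To compute $\Phi$, enumerate frames, periodic sets and candidate definitions until Büchi's decision procedure confirms a choice. ∎

A frame is characterised up to isomorphism, among countable structures, by the following axioms.

- The unary predicates partition the domain, and the singleton predicates are singletons.
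- $E$ is an equivalence relation on the union of the tracks. Each class lies in one bundle and has exactly one point on each of its tracks.
- Each bundle is infinite.
- $S$ respects $E$ and relates only points of the same chained bundle. On the cells of such a bundle it induces an injective total function, and there is a cell outside its image from which every other cell is reachable.

These axioms use only first-order logic, $\exists^\infty$ and $S^+$.

Let $\delta$ be the first-order formulas defining $\Phi$ from $A$ and periodic sets $\bar P$. Let $\gamma$ be the formulas defining $A$ in $(\Phi,S^+)$. Let $\chi(\bar X)$ say that the structure defined by $\delta$ from $\bar X$ satisfies the axioms of $\Phi$, and that applying $\gamma$ to it returns the basic relations. Then $A\models\chi(\bar P)$, and we have the following property.

> **(★)** If $B$ is countable and $B\models\chi(\bar Y)$, then $\Phi\cong\delta(B,\bar Y)$, and every such isomorphism is an isomorphism $A\to B$.

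## 4. Proofs of Theorems A and B

### Proof of Theorem B

By (★), the countable models of $\exists\bar X\,\chi$ are exactly the copies of $A$. Büchi's theorem decides whether a given unary automatic structure $B$ satisfies this sentence.

Suppose it does, and that $B$ has domain $\mathbb N$. Compute periodic witnesses $\bar Y$. Then $\delta(B,\bar Y)$ has regular relations. In each of its bundles, enumerate one track as $y_0,y_1,\dots$, following $S$ if the bundle is chained and in increasing order otherwise. This sequence is an orbit of a regular partial injection, and it tends to infinity. Find $n<n'$ such that $y_n,\dots,y_{n'}\ge2D$ and $c=y_{n'}-y_n$ is a positive multiple of $D$. Lemma 1 gives $y_{j+n'-n}=y_j+c$ for all $j\ge n$.

Transport this enumeration to the other tracks of the bundle using $E$. By Lemma 1, the resulting enumerations are also eventually affine on residue classes. Together with the named points they define an isomorphism $\Phi\to\delta(B,\bar Y)$. By (★) it is an isomorphism $A\to B$ of the required form. ∎

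### Proof of Theorem A

Let $R$ be regular in our presentation of $A$, as it is if (1) holds. Take frames $\Phi$ for $A$ and $\Psi$ for $(A,R)$ from Proposition 4.

The relations $E$ and $S$ of $\Psi$ are finite unions of links, one for each relevant pair of tracks. Discard finitely many pairs and split these links into finitely many *pieces* of the following form. Each piece is a map of the form (1) for the frame $\Phi$, restricted to the sufficiently large $n\equiv r\pmod M$, where $M>|d|$. Every piece is available in $(A,R)$. Consider two conditions.

- **(a)** $R$ has only countably many images under $\operatorname{Aut}(A)$.
- **(b)** Every piece is a restriction of a good map.

*Intrinsic regularity implies (a).* Composing a presentation with an automorphism gives another presentation. So every image of $R$ is regular, and there are only countably many regular relations.

*Intrinsic regularity implies (b).* Suppose a piece $\lambda$, starting on track $a$, violates (b). If the bundle of $a$ in $\Phi$ is chained, let $Y$ be the set of its points. If it is free, let $Y$ be the union of its cells numbered $r$ modulo $M$. Then $Y$ is periodic. No pair in the relations $E,S$ of $\Phi$ joins $Y$ to its complement, whereas every pair of $\lambda$ goes from $Y$ to its complement.

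Re-encode the domain by the injection

$$\eta(x)=4x\quad(x\in Y),\qquad \eta(x)=2x+1\quad(x\notin Y).$$

It sends periodic sets to periodic sets. It sends links lying inside $Y$, or inside its complement, to links. Thus $\eta^{-1}$ is a unary presentation of $\Phi$, and hence of $A$.

By assumption $\eta(R)$ is regular. Since $\lambda$ is available in $(A,R)$, the relation $\eta(\lambda)$ is regular too. But it is an infinite partial injection consisting of pairs $(4x,\,2(x+w)+1)$ with $w$ fixed. This contradicts Lemma 1.

*Conditions (a) and (b) imply statement (3).* By (b), the relations of $\Psi$ are available in $A$ itself. Both $A$ and $R$ are first-order definable in $(\Psi,S^+)$. Let $\gamma_R$ define $R$.

We now use the standard category argument behind the Kueker–Reyes theorem. The stabiliser of $R$ is a closed subgroup of the Polish group $\operatorname{Aut}(A)$, and it has countable index by (a). By Baire's theorem it is open. It therefore contains the pointwise stabiliser of a finite tuple $\bar c$.

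Increase all starting points of $\Psi$ by the same multiple of its period, so that $\bar c$ lies outside the tracks. This preserves the definability properties just stated. Form $\delta$ and $\chi$ for $A$ using this frame. Consider the following formula in $\bar x$:

> There are $\bar X$ satisfying $\chi$ such that, in $\delta(A,\bar X)$, the singleton predicate naming each $c_i$ holds of $c_i$, and $\gamma_R(\bar x)$ holds.

The original periodic sets witness this formula for every $\bar x\in R$. Conversely, by (★), any witness gives an automorphism $g$ of $A$ that fixes $\bar c$ and satisfies $\bar x\in g(R)$. Since $g(R)=R$, the formula defines $R$. It has the form required in (3).

*Decidability.* We have shown that intrinsic regularity is equivalent to the conjunction of (a) and (b). Condition (b) can be read off the two frames. If it holds, (★) shows that the images of $R$ are exactly the relations defined by $\gamma_R$ in $\delta(A,\bar Y)$, as $\bar Y$ ranges over the solutions of $\chi$.

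Defining the same image is an equivalence relation on these solutions, and it is MSO-definable in $(\mathbb N,<)$. Bárány, Kaiser and Rubin [3] proved that first-order logic with cardinality quantifiers is decidable on $\omega$-automatic structures, including non-injectively presented ones. In particular, it is decidable whether such an equivalence relation has countably many classes. This decides (a). ∎

## 5. Periodic graphs are determined by balls of polynomial radius

In this section graphs carry labels on vertices and on ordered pairs of adjacent vertices, and isomorphisms preserve labels. The ball $B_r(u)$ is the induced subgraph on the vertices within distance $r$ of $u$. Isomorphisms of balls preserve centres. An isomorphism $f:B_r(u)\to B_r(v)$ preserves distance from the centre, and maps $B_s(y)$ isomorphically onto $B_s(fy)$ whenever $\operatorname{dist}(u,y)+s\le r$.

A *layered graph of width $w$* has layers $L_0,L_1,\dots$, each of size at most $w$. Edges lie within a layer or between consecutive layers. There is also an isomorphism $\sigma$ from the subgraph on $L_{\ge1}$ to the subgraph on $L_{\ge2}$, with $\sigma L_i=L_{i+1}$. In a *two-way* layered graph, the layers are indexed by $\mathbb Z$ and $\sigma$ is an automorphism.

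A *strip* $Z$ is a nonempty connected two-way layered graph, with layers $Z_i$. A *spider* is a connected layered graph with nonempty *body* $L_0$, whose remaining part is a disjoint union of zero or more *legs*. Each leg is the part $Z_{\ge1}$ of a strip, and no edges join different legs.

Folding a strip of width $m$ at any layer gives a spider of width $2m$. Merging layers $0,\dots,j$ of a spider of width $m$ gives a spider of width $(j+1)m$.

The next lemma is the usual hill-cutting argument for one-counter automata.

**Lemma 5.** *In a layered graph of width $w$, a shortest path rises at most $w^2$ layers above its higher end. In a two-way layered graph the same holds, and the path also descends at most $w^2$ layers below its lower end.*

*Proof.* Fix a highest vertex of the path. For each layer $j$ above both ends, up to that vertex, take the maximal subpath through it lying in $L_{\ge j}$. Both ends of this subpath lie in $L_j$. If there are more than $w^2$ such layers, two of these ordered pairs of ends are translates of each other. Replacing the longer subpath by a translate of the shorter one shortens the path. Descents in the two-way case are symmetric. ∎

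**Lemma 6.** *From a layered graph $G$ of width $w$, one can compute in polynomial time a list of spiders of polynomial width, each with multiplicity $1$ or $\infty$, whose disjoint union is isomorphic to $G$.*

*Proof.* Let $Y$ be the two-way periodic extension of the subgraph on $L_{\ge1}$. A component of $Y$ meeting more than $w$ layers contains vertices $u$ and $\sigma^gu$ with $1\le g\le w$. It is then $\sigma^g$-invariant, and grouping $g$ layers at a time makes it a strip. There are at most $w$ such components, since each meets layer $0$.

The finite components of $Y$ that lie in $L_{\ge2}$ are components of $G$. They form at most $w$ translation classes. List one from each class with multiplicity $\infty$, and remove them all.

What remains above layer $w^2$ consists of the upper parts of the strips. By Lemma 5, each upper part lies in a single component of $G$. So every remaining component is a spider. Its body is its part in layers at most $w^2$, and its legs are the upper parts it contains, each regrouped by its own $g$. By Lemma 5, all the connectivity tests needed take place within polynomially many layers. ∎

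For strips and spiders of width $m$, put

$$d=2m(m^2+1),\qquad k=2d.$$

The *bags* of a strip are the sets $Z_i\cup Z_{i+1}$. The bags of a spider are $L_0\cup L_1$ and the sets $Z_i\cup Z_{i+1}$, $i\ge1$, in each leg. In both cases the bags form a tree decomposition in which neighbouring bags intersect.

Any two vertices in a bag are at distance at most $d$. For strips, and for bags in a leg with $i>m^2$, apply Lemma 5 in the strip. For the other bags, apply it in the spider. In each case a connecting path lies within $2m^2+2$ layers.

A map $\varphi$ is a *local isomorphism* if it restricts to an isomorphism $B_k(y)\to B_k(\varphi y)$ for every vertex $y$.

**Lemma 7.** *A local isomorphism $\varphi$ from a nonempty connected graph $C$ to a strip or spider $C'$ of width $m$ is an isomorphism.*

*Proof.* If $\varphi(u)$ lies in a bag, inverting $\varphi$ on $B_d(u)$ lifts that bag to $C$. Lift one bag and proceed outwards along the tree. Lift each new bag through the already chosen lift $u$ of a vertex that it shares with its predecessor. The lifts of both bags lie in $B_{2d}(u)$, where $\varphi$ is injective, so they agree on the intersection.

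We obtain a graph homomorphism $s:C'\to C$ with $\varphi s=\mathrm{id}$. Since $\varphi$ is bijective on neighbourhoods, the image of $s$ is closed under taking neighbours. Thus $s$ is surjective and is the inverse of $\varphi$. ∎

**Lemma 8.** *There is a polynomial $J=J(m)\ge (k+2)d$ with the following property. Let $Z,Z'$ be strips of width $m$, and let $f:B_J(u_0)\to B_J(v_0)$ be an isomorphism, where $u_0\in Z_0$ and $v_0\in Z'$. Then some isomorphism $Z\to Z'$ agrees with $f$ on layers $-k,\dots,k$.*

*Proof.* Put $b=(k+1)d$ and $\nu=(2b+1)m$. Balls of radius $b$ have at most $\nu$ vertices. For $j\ge b$, $u\in Z$ and $v\in Z'$, let $H_j(u,v)$ be the set of restrictions to $B_b(u)$ of isomorphisms $B_j(u)\to B_j(v)$.

These sets decrease with $j$. Each is empty or a coset of a permutation group on $B_b(u)$, so a strict decrease at least halves its size. There are therefore at most $\nu^2+1$ strict decreases for each pair $(u,v)$. Up to translations there are at most $m^2$ pairs. Put

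$$J=b+d\bigl(m^2(\nu^2+1)+1\bigr).$$

Then some $j$ with $b\le j\le J-d$ satisfies $H_j(u,v)=H_{j+d}(u,v)$ for all $u,v$.

Let $u_i=\sigma^iu_0$, and let $f_0$ be the restriction of $f$ to $B_{j+d}(u_0)$. Suppose a ball isomorphism $f_i$ on $B_{j+d}(u_i)$ has been chosen, with $i\ge0$. Since $\operatorname{dist}(u_i,u_{i+1})\le d$, its restriction to $B_b(u_{i+1})$ belongs to $H_j(u_{i+1},f_iu_{i+1})$. That restriction therefore extends to a ball isomorphism $f_{i+1}$ on $B_{j+d}(u_{i+1})$. Proceed likewise for negative $i$.

Define $\psi=f_i$ on $Z_i$. A vertex of $Z_i$ lies in $B_b(u_l)$ whenever $|l-i|\le k$, so all these $f_l$ agree on it. Thus $\psi=f_i$ on layers $i-k,\dots,i+k$. Hence $\psi$ is a local isomorphism, and Lemma 7 applies. ∎

**Lemma 9.** *There is an increasing polynomial $r_0$ such that two spiders $C,C'$ of width $m$ are isomorphic whenever they have body vertices $x,x'$ with $B_{r_0(m)}(x)\cong B_{r_0(m)}(x')$.*

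*Proof.* Put $\ell=d(J+m^2+2)$ and $r_0=(\ell+1)d+J$. Let $f$ be an isomorphism of the two balls. A vertex in layer $i$ has distance between $i$ and $(i+1)d$ from any body vertex.

Consider a leg of $C$, with strip $Z$, and choose $u\in Z_\ell$. Then $f(u)$ lies in a leg of $C'$, with strip $Z'$, in a layer above $J+m^2$. The $J$-balls at $u$ and $f(u)$ are thus balls in the strips. Lemma 8 gives an isomorphism $\psi:Z\to Z'$ agreeing with $f$ on layers $\ell-k,\dots,\ell+k$.

We claim that $\psi(Z_{\ge\ell})\subseteq Z'_{>k}$. The set $f(Z_\ell)$ lies within distance $d$ of $f(u)$, and hence above layer $k+m^2$. By Lemma 5, $Z'_{\le k}$ lies in a single component $Q$ of $Z'\setminus f(Z_\ell)$.

Take a shortest path in $C'$ from $x'$ to $f(Z_\ell)$, and let $y'$ be its penultimate vertex. The part of the path after its last visit to the body shows that $y'\in Q$. Pulling the path back by $f$ gives a path from $x$ that meets $Z_\ell$ only at its end, so $f^{-1}(y')\in Z_{\ell-1}$. Thus $\psi^{-1}(Q)$ is a connected subset of $Z\setminus Z_\ell$ meeting $Z_{\ell-1}$. It therefore lies in $Z_{<\ell}$, which proves the claim.

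Define $\varphi=f$ on the layers below $\ell$. On the rest of each leg, let $\varphi$ be the corresponding $\psi$. By the claim, $\varphi$ takes values in $C'$, and the $k$-balls about points of $\psi(Z_{\ge\ell})$ are the same in $Z'$ and in $C'$. On each $k$-ball of $C$, the map $\varphi$ agrees with $f$ or with one of the maps $\psi$. So it is a local isomorphism, and Lemma 7 applies. ∎

**Proposition 10.** *There is a polynomial $r$ such that two spiders of width $m$ are isomorphic if and only if they have the same set of isomorphism types of $r(m)$-balls.*

*Proof.* Put $r_1=r_0(2m)$ and $r=r_0((r_1+2)m)$. Suppose $C,C'$ have the same $r$-ball types. Choose a body vertex $x$ of $C$ and a vertex $x'$ of $C'$ with an isomorphic $r$-ball.

If $x'$ lies in a layer at most $r_1$, merge layers to put it in the body and apply Lemma 9.

Otherwise $B_{r_1}(x')$ is a ball in a strip $Z'$. Folding $Z'$ at the layer of $x'$ and applying Lemma 9 gives $C\cong Z'$. Consequently every vertex of $C$ is a body vertex in some description of $C$ as a spider of width $2m$. Now choose a body vertex of $C'$ and a vertex of $C$ with the same $r$-ball type, and apply Lemma 9 again. The converse is immediate. ∎

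## 6. Proof of Theorem C

Let $A$ have relations of arity at most two. Write $e(x,y)$ for the atomic type of $(x,y)$, which includes whether $x=y$. The structure is *propagated* if its domain is

$$V=F\sqcup\bigl(I\times\{1,2,\dots\}\bigr),$$

with $F$ and $I$ finite, and the following hold.

- The type $e((a,i),(b,j))$ depends only on $a$, $b$ and whether $j-i$ is $\le-2$, $-1$, $0$, $1$ or $\ge2$.
- For $z\in F$, the type $e(z,(a,i))$ depends only on $z$, $a$ and whether $i=1$.

The sets $\{a\}\times\{1,2,\dots\}$ are the *rows*. Define the *height* by $h(z)=0$ for $z\in F$ and $h(a,i)=i$. The *foundational structure* of [8] is the restriction to heights at most $5$, with its rows and heights marked. Put $n=|F|+|I|$ and $K=4n$.

A propagated structure may be dense. We first replace it canonically by a locally finite graph attached to a finite set.

### A canonical sparse encoding

Write $e_x=e(x,\cdot)$. For functions $s,t$ on $V$, let $\Delta(s,t)$ be the set on which they differ. Inside $\Delta$, we abbreviate $e_x$ to $x$. The definition of propagation gives three facts.

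- **(O1)** On each row, $e_x$ is constant at heights at least $h(x)+2$.
- **(O2)** The pointwise limit $t_a=\lim_i e_{(a,i)}$ exists and is constant on each row. It agrees with $e_{(a,i)}$ at heights at most $i-2$.
- **(O3)** The functions $e_{(a,i)}$ and $e_{(a,i+1)}$ differ only at heights $i-1,\dots,i+2$, hence at no more than $K$ points.

Let $T=\{t_a:a\in I\}$. This is the set of all pointwise limits of sequences $e_{x_j}$ with the $x_j$ distinct. It therefore does not depend on the choice of rows.

Say that $x$ is *near* $t\in T$ if $|\Delta(x,t)|\le K$, and that $x$ is *settled* if it is near some $t$. Write $x\to y$ if $x$ is unsettled, $y\ne x$ and $|\Delta(x,y)|\le K$. Put

$$N(x)=\bigcup_{x\text{ near }t}\Delta(x,t)\ \cup\bigcup_{x\to y}\Delta(x,y).$$

Because types record equality, $x\in\Delta(x,t)$, and $x,y\in\Delta(x,y)$ when $x\neq y$.

Let $H$ consist of the points in the finite sets among $\Delta(t,t')$, for $t,t'\in T$, together with the points from which there is neither a $\to$-path to a settled point nor an infinite $\to$-path of distinct points. Paths of length zero are allowed. By (O2) and (O3), $H\subseteq F$.

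Let $G$ be the graph on $V\setminus H$ in which distinct points are adjacent if they lie in a common set $N(x)$. Define a structure $A^\circ$ on $V\sqcup T$ that records:

1. the sets $H$ and $T$, and the relations "near", $\to$ and "$z\in N(x)$";
2. the values $t(x)$, for $t\in T$ and $x\in V$;
3. the values $e(u,v)$ when $u=v$, or $u,v$ are adjacent in $G$, or one of them lies in $H$;
4. the ternary relation $\Delta(x,t)\subseteq\Delta(x,t')$.

When comparing two structures, we use the larger of their two values of $n$ for both, so that $K$ is the same.

**Lemma 11.** *$A\cong B$ if and only if $A^\circ\cong B^\circ$.*

*Proof.* The construction is invariant under isomorphism, which gives one direction. For the other, identify $A^\circ$ with $B^\circ$. We then have two type functions $e,e'$ on $V$. By item 2, they have the same set $T$ of limits. Put $\operatorname{Err}(x)=\Delta(e_x,e'_x)$. We show that this set is always empty.

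By item 3, it is empty for $x\in H$, and $e=e'$ on $N(x)\times N(x)$ for every $x$. If $x$ is near $t$, then $e_x=t=e'_x$ outside $N(x)$, so $\operatorname{Err}(x)$ is empty. If $x\to y$, then $e_x=e_y$ and $e'_x=e'_y$ outside $N(x)$. Hence in that case

$$\operatorname{Err}(x)=\operatorname{Err}(y),\qquad \operatorname{Err}(x)\cap N(x)=\varnothing.$$

It remains to treat an infinite path $x=x_0\to x_1\to\cdots$ of distinct points. Along a subsequence, $e_{x_j}$ converges to some $t\in T$ and $e'_{x_j}$ to some $t'\in T$. Put $W=\bigcup_jN(x_j)$. The displayed identities show that $\operatorname{Err}(x)=\Delta(t,t')$ and that this set is disjoint from $W$. Outside $W$ we have $e_x=t$ and $e'_x=t'$.

Thus $\Delta(e_x,t)$ lies in $W$, where $t=t'$. It follows that $\Delta(e_x,t)\subseteq\Delta(e_x,t')$. By item 4,

$$\Delta(e'_x,t)\subseteq\Delta(e'_x,t').$$

Any $z\in\operatorname{Err}(x)$ would satisfy $e'_x(z)=t'(z)\ne t(z)$, contradicting this inclusion. ∎

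Call $H\sqcup T$ the *hub*. Every recorded tuple either involves at most one point outside the hub or is an edge of $G$. So $A^\circ$ consists of its finite hub and a labelled version of $G$, in which a vertex label includes all relations between that vertex and the hub.

**Lemma 12.** *The labelled graph $G$ is layered of width $O(n^2)$. Its layered description and the hub can be computed in polynomial time.*

*Proof.* We first bound $N(x)$ from above. By (O1) and (O2), a finite $\Delta(x,t)$ lies at heights at most $h(x)+1$, while an infinite one contains a whole row from height $h(x)+2$ onwards. So if $x$ is unsettled, each $\Delta(x,t)$ has more than $K$ points of height at most $h(x)+K+2$. By (O2), $x\to y$ then forces $h(y)\le h(x)+K+3$. By (O1), a finite $\Delta(x,y)$ lies at heights at most $\max(h(x),h(y))+1$. Therefore $N(x)$ always lies at heights at most $h(x)+K+4$.

Now let $x=(a,i)$ with $i\ge2K+6$.

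If $x$ is near $t$, then $t$ and $t_a$ agree on every row, because $i-2>K$. Hence $\Delta(t,t_a)\subseteq H$, and $\Delta(x,t)\setminus H$ lies at heights $i-1,i,i+1$.

If $x$ is unsettled, then $\Delta(x,t_a)$ is infinite, since otherwise it would have at most $3n$ points. So on some row, $e_x$ takes one value at heights at most $i-2$ and a different value at heights at least $i+2$. If $x\to y$, then $e_y$ takes the latter value on that row from height $h(y)+2$ onwards. This forces $h(y)\ge i-K-3\ge K+3$. Write $y=(a',i')$. As $\min(i,i')-2>K$, the limits $t_a$ and $t_{a'}$ agree on every row. Thus $\Delta(x,y)\setminus H$ lies at heights at least $\min(i,i')-1$.

In both cases $N(x)\setminus H$ lies within $K+4$ of height $i$.

Let $\sigma$ raise heights by one on the rows and fix $F$. When the limits concerned agree on all rows, we have

$$\Delta(\sigma x,t)=\sigma\Delta(x,t),\qquad \Delta(\sigma x,\sigma y)=\sigma\Delta(x,y)\quad\text{for }h(y)\ge K+3.$$

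When they do not, the sets on both sides have more than $K$ points. So nearness, $\to$ and $N$ commute with $\sigma$ for $h(x)\ge2K+6$. The remaining data are also invariant there. For item 4, this is because the inclusion depends only on the values of $e_x$ on $F$ and the set of values it takes on each row.

Put $c=3K+10$. Every edge of $G$ changes height by at most $c$, and the labelled graph is $\sigma$-invariant above height $c$. Take heights $0,\dots,c$ as $L_0$, and successive groups of $c$ heights as the other layers.

By (O1) and (O2), every set $\Delta$ needed has an explicit description of polynomial size. To compute the second part of $H$, test which points of $F$ have a $\to$-path to a settled point or to a row. This is a finite reachability problem. ∎

### The reduction

Given $A$ and $B$, compute $A^\circ$ and $B^\circ$. Use Lemmas 12 and 6 to list the components of their graphs as spiders. Let $m$ be a common polynomial bound on the widths, and let $r=r(m)$ be as in Proposition 10.

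Every $r$-ball type of a spider occurs with its centre in a layer at most $r+1$, and these balls have polynomial size. Using a graph isomorphism oracle, list the ball types of each spider without repetition. By Proposition 10, this identifies the isomorphic components within each structure. Merge their entries and add their multiplicities.

Build a finite structure $A^*$ as follows. Start with the hub and its relations. For each component type, add a point marked with its multiplicity. For each ball type of that component, add a disjoint copy of the ball. Use two new relations to join the centre of this copy to the added point and to all vertices of the copy. Relate the vertices of the copy to the hub as their labels prescribe. Build $B^*$ in the same way.

An isomorphism $\pi$ between the hubs renames the vertex labels. It extends to an isomorphism $A^\circ\to B^\circ$ exactly when, after this renaming, every component type has the same multiplicity on both sides. By Proposition 10, this happens exactly when $\pi$ extends to an isomorphism $A^*\to B^*$. With Lemma 11 we obtain

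$$A\cong B\iff A^*\cong B^*.$$

These finite structures have polynomial size, and isomorphism of finite structures reduces in polynomial time to graph isomorphism. Conversely, finite graphs are the propagated structures with one binary relation and $I=\varnothing$. This proves the equivalence. Babai's algorithm [1] solves graph isomorphism in time $\exp((\log n)^{O(1)})$, which gives the quasipolynomial bound.

Finally, suppose the relations are given on $\mathbb N$ by nondeterministic automata of total size $s$. Each transition matrix has an idempotent power with exponent at most $2^{s^2}$. So there is a common pumping constant $D\le2^{s^{O(1)}}$, computable in exponential time. Take $F$ and $I$ to be copies of $\{0,\dots,D-1\}$, and identify $(a,i)$ with $a+iD$. By pumping, this exhibits the structure as propagated, with $n=2D$. The quasipolynomial algorithm then runs in time $2^{s^{O(1)}}$. ∎
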